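\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Var}{\operatorname{Var}}

\title{\Large A seeded anytime algorithm for Densest $k$-Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When polynomial time buys only a poor approximation, it is natural to ask how fast the ratio improves with additional time. For Densest $k$-Subgraph this rate has remained undetermined. The best polynomial-time ratio is $n^{1/4+\varepsilon}$, and the known subexponential algorithms improve on it slowly.

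\vspace{0.1cm}

We give a deterministic algorithm that is tuned by the size of the seeds it enumerates. For every graph and every $2\le r\le n^{1/4}$ it finds an $r$-approximation in time $2^{O(n\log^2 r/r^4)}n^{O(1)}$. In particular, ratio $n^{(1-\delta)/4}$ costs time $2^{\tilde O(n^\delta)}$, where the previous exponent was $\min\{6\delta,(1+\delta)/2\}$ in place of $\delta$. We also prove that polynomials of degree up to order $n/(r^4\log^2 r)$ cannot separate random graphs from planted graphs whose optimum is $r$ times larger. Thus, up to logarithmic factors, the trade-off is the best possible according to the low-degree method. The same algorithm yields a trade-off for Smallest $m$-Edge Subgraph.
\end{abstract}

\section{Introduction}

Finding a small and tightly connected group of vertices is a basic task in the analysis of networks. Its standard formulation is Densest $k$-Subgraph (D$k$S). The input is a graph $G=(V,E)$ on $n$ vertices and an integer $k$, and the goal is to find $k$ vertices that span as many edges as possible. An $r$-approximation returns $k$ vertices that span at least a $1/r$ fraction of the optimum.

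Feige, Kortsarz and Peleg \cite{FKP} obtained a ratio slightly below $n^{1/3}$ in polynomial time. Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan \cite{BCCFV} obtained $n^{1/4+\varepsilon}$ in time $n^{O(1/\varepsilon)}$. The exponent $1/4$ is conjectured to be optimal, and lower bounds for convex hierarchies and low-degree polynomials support this conjecture \cite{BCGVZ,JPRX,DMW}. Under the exponential time hypothesis, even almost-polynomial ratios are out of reach in polynomial time \cite{Man}.

Better ratios should therefore be paid for in time. For some problems the price is known. For instance, an $r$-approximate maximum independent set costs roughly $2^{n/r}$, and this is nearly tight under exponential-time hypotheses \cite{CLN,BCLNN}. For D$k$S we know of two general bounds with polynomial ratios.
\begin{itemize}
\item Trying all sets of $L$ vertices leads to ratio $O(k/L)$, and a greedy choice gives $O(n/k)$. The better of the two is an $r$-approximation in time $2^{\tilde O(n/r^2)}$. This bound is folklore.
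\item An extension of the algorithm of \cite{BCCFV}, given in the same paper, has ratio $O(n^{(1-\delta)/4})$ in time $2^{n^{6\delta}}$.
\end{itemize}
The first bound is weak for large $r$. The second beats exhaustive search only for $r>n^{5/24}$. Other superpolynomial algorithms address constant ratios \cite{BGLMP} or graphs of large average degree \cite{FLP}.

\bigskip

Throughout, $\deg_A(v)$ is the number of neighbors of $v$ in $A$, and $e(A,B)=\sum_{v\in A}\deg_B(v)=e(B,A)$. The sets $A$ and $B$ may overlap. The \emph{density} of a nonempty set $A$ is its average degree $e(A,A)/|A|$. We write $\eu$ for Euler's number, and $\tilde O(\cdot)$ hides powers of $\log n$.

\section{Our contribution}\label{sec:contrib}

Holtzman, Soffer and Vilenchik \cite{HSV} designed an anytime algorithm \cite{Zil} for sparse PCA around the following idea. One enumerates all small \emph{seeds}, completes each seed greedily, and keeps the best completion. Some seed lies inside the optimal solution, and a larger seed compensates for a weaker signal. Their analysis is for a random model. We apply the idea to worst-case D$k$S and obtain an $r$-approximation in time $2^{\tilde O(n/r^4)}$. For example, time $2^{\tilde O(\sqrt n)}$ now gives ratio $n^{1/8}$, where the bounds above give $n^{11/48}$.

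The algorithm has two routines. The first completes a nonempty candidate set $W$ to a dense set of at most $2K$ vertices. Ties are broken by a fixed order on the vertices.

\bigskip
\begin{mdframed}
\noindent{\bf GreedyDkS}$(G,W,K)$:
\begin{algorithmic}[1]
\STATE $Y\leftarrow$ the $K$ vertices of $G$ with the most neighbors in $W$ (all vertices, if $G$ has fewer than $K$)
\STATE $X\leftarrow$ the $\min\{K,|W|\}$ vertices of $W$ with the most neighbors in $Y$
\RETURN a subset of $X\cup Y$ of maximum density
\end{algorithmic}
\end{mdframed}
\bigskip

The last line has no size constraint, so it takes polynomial time \cite{Gol}. We denote the set in line 1 by $Y(W)$.

In a worst-case graph a single seed need not produce a good candidate set, so we refine candidates over several rounds. Given a seed size $L$, a \emph{move} replaces $W$ by one of the following sets. Here $\theta\in\{1,2,4,\ldots\}$ is at most $n$, and $J$ is any seed of at most $L$ vertices.
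\begin{align*}
\text{Expand:}&\qquad \{y:\deg_W(y)\ge\theta\},\\
\text{Prune:}&\qquad \{x\in W:\deg_{Y(W)}(x)\ge\theta\},\\
\text{Seed:}&\qquad \{x\in W:\deg_J(x)\ge1\}.
\end{align*}
The second routine tries all short sequences of moves.

\bigskip
\begin{mdframed}
\noindent{\bf SeedDkS}$(G,K,L,t)$:
\begin{algorithmic}[1]
\STATE $U\leftarrow Y(V)$; call GreedyDkS$(G,V,K)$ and GreedyDkS$(G,U,K)$
\STATE $G'\leftarrow G-U$; $\cW\leftarrow$ all nonempty sets of at most $L$ vertices of $G'$
\FOR{$4t$ rounds}
\STATE add to $\cW$ every nonempty set that is one move in $G'$ away from a current member of $\cW$
\ENDFOR
\STATE call GreedyDkS$(G',W,K)$ for every $W\in\cW$
\RETURN the densest set returned by any call
\end{algorithmic}
\end{mdframed}
\bigskip

We always assume $1\le L\le n/2$, $1\le K\le n$ and $t\ge1$, and we put
\[
N=n/L,\qquad \lambda=N^{1/t}.
\]
Let $M=\sum_{j=1}^L\binom nj\le(\eu N)^L$. A set has at most $M+2(\log_2n+1)\le3M$ moves, so $|\cW|\le M(3M+1)^{4t}$. The running time of SeedDkS is therefore $N^{O(Lt)}n^{O(1)}$.

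\vspace{0.1cm}

For the analysis, fix a target density $\Delta$, a nonempty set $P$ of vertices of $G'$, and an exponent $c\in(1,5]$. The set $P$ will be the core of an optimal solution. The \emph{score} of a nonempty set $W$ is
\[
\Phi(W)=\frac{|W\cap P|^c}{|W|}.
\]
Call $W$ \emph{stuck} if GreedyDkS returns a set of density less than $\Delta$ on it. Call a move \emph{golden} if it multiplies the score by at least $\lambda$. Two conditions on $G'$ guarantee that SeedDkS reaches density $\Delta$.
\begin{itemize}
\item[C1.] Every stuck set $W$ that meets $P$ and has $|W|\le K$ has a golden move.
\item[C2.] Every stuck set $W$ that meets $P$ and has $|W|>K$ has a golden move.
\end{itemize}
Small sets will satisfy C1 through Expand. Large sets will satisfy C2 through Prune or Seed, and only this case benefits from a larger $L$.

\vspace{0.1cm}

The closest earlier work is \cite{BCCFV}, and several of our ingredients come from it. Expand and Seed correspond to its ``backbone'' and ``hair'' steps. The removal of high-degree vertices and the greedy completion appear there too, following \cite{FKP}. Its subexponential extension already uses sets of vertices as hairs. What we add is an analysis that gains the full factor $L$ from every seed. We do not fix the order of the steps in advance, and we measure all of them by one score. This gives the exponent $\delta$ in place of $6\delta$, covers the whole range of ratios, and loses no factor of $\log n$ in the ratio.

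\section{The Planted Model}\label{sec:model}

To judge how good the trade-off is, we use a testing problem. Under the null distribution $\cQ$ the graph is $G(n,p)$. Under the planted distribution $\cP$, every vertex joins a hidden set $S$ independently with probability $\varrho=k/n$. Put $y_u=\mathbf 1_{u\in S}-\varrho$. Given $S$, each pair $uv$ is an edge independently with probability
\[
p+q\,y_uy_v .
\]
The set $S$ is denser than the rest of the graph. The centering of $y$ makes the expected degree the same inside and outside $S$, as in the stochastic block model. If the optima under $\cP$ and $\cQ$ differ by a factor larger than $r$, then any $r$-approximation distinguishes the two distributions.

The low-degree method \cite{HS,KWB} asks whether some polynomial $f$ of degree $L$ in the edge indicators has $|\E_\cP f-\E_\cQ f|$ large compared with its standard deviation. If none does, the method predicts that distinguishing needs time exponential in $L$, up to logarithmic factors. Ding, Kunisky, Wein and Bandeira \cite{DKWB} used it in this way to give evidence that the seed size of \cite{HSV} cannot be substantially reduced. The prediction is a heuristic, and it is known to fail for some other problems \cite{JV}. For dense subgraphs, Dhawan, Mao and Wein \cite{DMW} determined the low-degree threshold that corresponds to polynomial time. We are interested in all running times.

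\vspace{0.1cm}

\emph{Question: how much time does an $r$-approximation of D$k$S require, for $r$ between a constant and $n^{1/4}$?}

\vspace{0.1cm}

\noindent The next section gives a worst-case upper bound and a low-degree lower bound that agree up to powers of $\log r$.

\section{Results}\label{sec:results}

We begin with the sufficiency of the two conditions.

\begin{proposition}[Sufficient conditions]\label{prop:cond}
If C1 and C2 hold for some nonempty $P$ and some $c\in(1,5]$, then SeedDkS$(G,K,L,t)$ returns a set of density at least $\Delta$.
\end{proposition}

Proposition \ref{prop:cond} is proven in Section \ref{sec:cond}. The main technical statement says when the conditions hold. We fix $C=2^{41}$ and make no attempt to optimize it.

\begin{theorem}[Golden moves]\label{thm:golden}
Let $L\le k\le K$ and $b=K/k$. Suppose that some set of $k$ vertices of $G$ has density at least $d>0$. Let $c\in[6/5,5]$ and $\rho$ satisfy
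\begin{equation}\label{eq:rho}
\rho\ge C\max\{\lambda,b\},\qquad b\rho^c\ge C\lambda\max\Big\{\frac nk,\Big(\frac kL\Big)^{c-1}\Big\},
\end{equation}
and put $\Delta=d/\rho$. Then either a call in line 1 of SeedDkS returns a set of density at least $\Delta$, or C1 and C2 hold for some nonempty $P$. In both cases SeedDkS$(G,K,L,t)$ returns at most $2K$ vertices of density at least $d/\rho$.
\end{theorem}

Theorem \ref{thm:golden} is proven in Section \ref{sec:golden}. Taking $K=k$ gives our main result. All constants hidden in the next three statements are absolute.

\begin{theorem}[Anytime D$k$S]\label{thm:dks}
For all integers $1\le L\le n/2$ and $t\ge1$, D$k$S has a deterministic $O\big((n/L)^{1/4+1/t}\big)$-approximation that runs in time $(n/L)^{O(Lt)}n^{O(1)}$.
\end{theorem}

\begin{cor}\label{cor:r}
For every $2\le r\le n^{1/4}$, D$k$S has a deterministic $r$-approximation that runs in time $2^{O(n\log^2r/r^4)}n^{O(1)}$.
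\end{cor}

At $L=1$, Theorem \ref{thm:dks} gives the polynomial-time guarantee of \cite{BCCFV}. At $L=n^\delta$ and $t=\lceil\log_2n\rceil$, it gives ratio $O(n^{(1-\delta)/4})$ in time $2^{O(n^\delta\log^2n)}$.

Taking $K>k$ handles Smallest $m$-Edge Subgraph, where the goal is to span at least $m$ edges with as few vertices as possible. Chlamt\'a\v{c}, Dinitz and Krauthgamer \cite{CDK} obtained ratio $n^{3-2\sqrt2+\varepsilon}$ in polynomial time using a linear programming hierarchy. We extend their exponent to all seed sizes.

\begin{theorem}\label{thm:smes}
For all integers $1\le L\le n/2$ and $t\ge1$, Smallest $m$-Edge Subgraph has a deterministic $O\big((n/L)^{3-2\sqrt2+1/t}\log n\big)$-approximation that runs in time $(n/L)^{O(Lt)}n^{O(1)}$.
\end{theorem}

These three statements are proven in Section \ref{sec:approx}. Our last theorem, proven in Section \ref{sec:lowdeg}, is the lower bound.

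\begin{theorem}[Low-degree lower bound]\label{thm:lowdeg}
Let $n\to\infty$, with an integer $1\le L\le n/16$ and a number $1/\log n\le\eta\le1/2$. In the model of Section \ref{sec:model} take
\[
k=\lceil\sqrt{nL}\,\rceil,\qquad R=\frac nk,\qquad \ell=\ln(\eu R),\qquad p=\frac\ell k,\qquad q=\frac{\sqrt{\eta\ell R}}{\eu k}.
\]
\begin{enumerate}
\item[(i)] With probability tending to 1, the D$k$S optimum is less than $4k\ell$ under $\cQ$ and at least $4k\ell r$ under $\cP$, where
\[
r=\frac1{440}\sqrt{\frac{\eta R}{\ell}}=\Omega\left(\frac{\sqrt\eta\,(n/L)^{1/4}}{\sqrt{\log(n/L)}}\right).
\]
\item[(ii)] Every polynomial $f$ of degree at most $L$ in the edge indicators satisfies
\[
|\E_\cP f-\E_\cQ f|\le2\eta^{3/2}\sqrt{\Var_\cQ f}.
\]
\end{enumerate}
\end{theorem}

For a small constant $\eta$, a gap of $r$ is therefore hidden from polynomials of degree up to order $n/(r^4\log^2r)$. The exponent in Corollary \ref{cor:r} is $O(n\log^2r/r^4)$.

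\section{Proof of Proposition \ref{prop:cond}}\label{sec:cond}

Suppose that every member of $\cW$ is stuck. Choose $W_0\subseteq P$ of size $\min\{L,|P|\}$. This set is placed in $\cW$ in line 2, and $\Phi(W_0)=\min\{L,|P|\}^{c-1}>0$.

For $i=0,\ldots,4t$, let $W_{i+1}$ be the result of a golden move from $W_i$. Such a move exists by C1 or C2. Indeed, $W_i$ meets $P$ because its score is positive, and it is stuck because it enters $\cW$ by round $i$. Hence $\Phi(W_{4t+1})\ge\lambda^{4t+1}\Phi(W_0)>N^4\Phi(W_0)$.

On the other hand, every set $W$ satisfies
\[
\Phi(W)\le|P|^{c-1}\le\max\{1,|P|/L\}^{c-1}\Phi(W_0)\le N^4\Phi(W_0).
\]
This is a contradiction. \qed

\section{Proof of Theorem \ref{thm:golden}}\label{sec:golden}

The last sentence of the theorem follows from the rest and Proposition \ref{prop:cond}. Assume that both calls in line 1 return sets of density less than $\Delta$. We construct $P$ and verify C1 and C2. The first lemma records what can be learned from a failed completion.

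\begin{lemma}\label{lem:stuck}
Let $W$ be a stuck set in any graph, and let $Y=Y(W)$.
\begin{enumerate}
\item[(a)] If $|W|\ge K$, then $e(W,Y)\le2\Delta|W|$, and $\deg_W(y)\le2\Delta|W|/K$ for every $y\notin Y$.
\item[(b)] If $|W|\le K$, then $e(A,B)\le\Delta|A|+2\Delta|B|$ for every $A\subseteq W$ and every set $B$.
\end{enumerate}
\end{lemma}

The set $U$ consists of the $K$ vertices of highest degree, and $G$ has an edge. So in the call on $U$ the set $X\cup Y$ spans an edge, and the returned set has density at least 1. We note for later use that \emph{SeedDkS returns a set spanning an edge whenever $G$ has one}. Under our assumption, it follows that $\Delta>1$.

Lemma \ref{lem:stuck}(a) with $W=V$ shows that
\begin{equation}\label{eq:maxdeg}
\text{every vertex of $G'$ has degree at most } 2\Delta n/K .
\end{equation}
Let $S$ be a set of $k$ vertices of density at least $d$, so that $S$ spans at least $dk/2$ edges. By Lemma \ref{lem:stuck}(b) with $W=A=U$, the number of these edges that touch $U$ is at most
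\[
e(U,S)\le3\Delta K=3dkb/\rho\le dk/4 .
\]
Thus $S\setminus U$ spans at least $dk/4$ edges. Repeatedly delete from $S\setminus U$ a vertex with fewer than $d/4$ remaining neighbors. This removes fewer than $dk/4$ edges, so a nonempty set $P$ remains. It lies in $G'$ and satisfies
\begin{equation}\label{eq:core}
|P|\le k,\qquad \deg_P(x)\ge\delta\ \text{ for all }x\in P,\qquad\text{where }\ \delta:=\frac d4=\frac{\rho\Delta}4\ge\frac\rho4 .
\end{equation}
In particular $\delta<k$. In the rest of this section all neighborhoods and moves are taken in $G'$.

\begin{lemma}\label{lem:small}
If $W$ is stuck, meets $P$ and has $|W|\le K$, then some Expand move multiplies its score by at least $2^{-41}b\rho^ck/n$.
\end{lemma}

\begin{lemma}\label{lem:large}
If $W$ is stuck, meets $P$ and has $|W|>K$, then some Prune or Seed move multiplies its score by at least
\[
\min\big\{2^{-18}\rho,\ 2^{-26}b\rho^c(L/k)^{c-1}\big\}.
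\]
\end{lemma}

By Eq.~\eqref{eq:rho}, the factors in Lemmas \ref{lem:small} and \ref{lem:large} are at least $\lambda$. So C1 and C2 hold, and the theorem follows. It remains to prove the three lemmas.

\subsection{Proof of Lemma \ref{lem:stuck}}

Let $X$ be the set in line 2 of GreedyDkS. Every nonempty subset of $X\cup Y$ has density less than $\Delta$. Hence, for all $A,B\subseteq X\cup Y$,
\begin{equation}\label{eq:sparse}
e(A,B)\le e(A\cup B,A\cup B)\le\Delta(|A|+|B|).
\end{equation}
Moreover, if there is a vertex $y\notin Y$, then $|Y|=K$ and $\deg_W(y)\le e(W,Y)/K$ by the choice of $Y$.

(a) The set $X$ consists of the $K$ vertices of $W$ with the most neighbors in $Y$. Therefore $e(W,Y)\le(|W|/K)\,e(X,Y)\le2\Delta|W|$, by Eq.~\eqref{eq:sparse}. The bound on $\deg_W(y)$ follows.

(b) Here $X=W$, so $e(W,Y)\le2\Delta K$, and $\deg_W(y)\le2\Delta$ for every $y\notin Y$. Consequently
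\[
e(A,B)=e(A,B\cap Y)+e(A,B\setminus Y)\le\Delta(|A|+|B\cap Y|)+2\Delta|B\setminus Y|,
\]
which is at most $\Delta|A|+2\Delta|B|$. \qed

\subsection{Proof of Lemma \ref{lem:small}}

Let $A=W\cap P$ and $a=|A|$. By Eq.~\eqref{eq:core}, $e(A,P)\ge\delta a$. We first show that these edges are spread over many vertices of $P$. Let $B=\{y\in P:\deg_A(y)\ge4\Delta\}$. Lemma \ref{lem:stuck}(b) gives
\[
4\Delta|B|\le e(A,B)\le\Delta a+2\Delta|B|.
\]
Hence $|B|\le a/2$ and $e(A,B)\le2\Delta a\le\delta a/2$, where the last step uses $\rho\ge16$. So $e(A,P\setminus B)\ge\delta a/2$.

Let $\Theta$ be the set of powers of two in $[1,4\Delta)$. For $\theta\in\Theta$, let $a_\theta$ be the number of $y\in P$ with $\deg_A(y)\ge\theta$. A positive integer is at most the sum of the powers of two that do not exceed it. Applying this to $\deg_A(y)$ for $y\in P\setminus B$ yields
\[
\sum_{\theta\in\Theta}\theta a_\theta\ge\delta a/2 .
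\]
Put $\gamma=1-1/c\ge1/6$. Then $\sum_{\theta\in\Theta}\theta^\gamma\le(4\Delta)^\gamma/(1-2^{-1/6})\le10(4\Delta)^\gamma$. Comparing the two sums, some $\theta\in\Theta$ satisfies $\theta^{1/c}a_\theta\ge\delta a/(20(4\Delta)^\gamma)$. Raising this to the power $c$ gives
\begin{equation}\label{eq:theta}
\theta a_\theta^c\ge4\Delta\Big(\frac{\delta a}{80\Delta}\Big)^c=4\Delta\Big(\frac{\rho a}{320}\Big)^c .
\end{equation}
In particular $a_\theta>0$, so $\theta\le n$.

Let $W'=\{y:\deg_W(y)\ge\theta\}$. Then $|W'\cap P|\ge a_\theta$. By Eq.~\eqref{eq:maxdeg}, $\theta|W'|\le2\Delta n|W|/K$. Together with Eq.~\eqref{eq:theta},
\[
\Phi(W')\ge\frac{\theta a_\theta^cK}{2\Delta n|W|}\ge2\Big(\frac\rho{320}\Big)^c\frac Kn\,\Phi(W).
\]
The lemma follows from $K=bk$ and $320^c\le320^5<2^{42}$. \qed

\subsection{Proof of Lemma \ref{lem:large}}

Again let $A=W\cap P$, $a=|A|$ and $Y=Y(W)$. There are two cases.

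\vspace{0.1cm}

\noindent\emph{Case 1: at least half of the vertices of $A$ have at least $\delta/2$ neighbors in $Y$.} Since $\delta\ge4$, there is a power of two $\theta$ with $\delta/4<\theta\le\delta/2$. Let $W'=\{x\in W:\deg_Y(x)\ge\theta\}$. Then $|W'\cap P|\ge a/2$, and by Lemma \ref{lem:stuck}(a),
\[
|W'|\le\frac{e(W,Y)}\theta\le\frac{8\Delta|W|}\delta=\frac{32|W|}\rho .
\]
So this Prune move multiplies the score by at least $2^{-c}\rho/32\ge2^{-10}\rho$.

\vspace{0.1cm}

\noindent\emph{Case 2: otherwise.} By Eq.~\eqref{eq:core}, at least half of the vertices of $A$ have at least $\delta/2$ neighbors in $Q=P\setminus Y$. Let
\[
j=\min\{L,\lfloor2k/\delta\rfloor\}\ge1,
\]
and let $J$ be the set formed by $j$ independent uniform samples from $Q$. Since $|Q|\le k$, each of those vertices of $A$ has a neighbor in $J$ with probability at least
\[
1-\Big(1-\frac\delta{2k}\Big)^j\ge\frac{j\delta}{4k}.
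\]
Here we used $j\delta/(2k)\le1$, and $1-\eu^{-x}\ge x/2$ for $x\in[0,1]$. Hence there is a seed $J\subseteq Q$ with $|J|\le j$ for which $W'=\{x\in W:\deg_J(x)\ge1\}$ satisfies
\[
|W'\cap P|\ge\frac{j\delta a}{8k}.
\]
The seed is disjoint from $Y$, so Lemma \ref{lem:stuck}(a) gives $|W'|\le2j\Delta|W|/K$. Therefore
\[
\frac{\Phi(W')}{\Phi(W)}\ge\Big(\frac{j\delta}{8k}\Big)^c\frac K{2j\Delta}=\frac{b\rho}{64}\Big(\frac{j\delta}{8k}\Big)^{c-1}.
\]
If $j=\lfloor2k/\delta\rfloor$, then $j\delta\ge k$, and the right-hand side is at least $8^{-4}\rho/64=2^{-18}\rho$. If $j=L$, then $j\delta\ge L\rho/4$, and it is at least
\[
\frac{b\rho}{64}\Big(\frac{L\rho}{32k}\Big)^{c-1}\ge2^{-26}b\rho^c(L/k)^{c-1}. \qed
\]

\section{Proofs of Theorems \ref{thm:dks} and \ref{thm:smes}}\label{sec:approx}

In both problems let $k$ be the size of an optimal solution. If $k\le L$, then trying all sets of at most $L$ vertices solves the problem exactly within the allowed time. So assume $k>L$, and write $k/L=N^\alpha$ with $\alpha\in(0,1]$. Then $n/k=N^{1-\alpha}$. Let $c$ be the point of $[6/5,5]$ closest to $1/\alpha$, and let
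\[
\mu=\max\{1-\alpha,\ \alpha(c-1)\}.
\]
The second inequality in Eq.~\eqref{eq:rho} now reads $b\rho^c\ge C\lambda N^\mu$. With $\sigma=3-2\sqrt2$, we claim that
\begin{equation}\label{eq:exponents}
\frac\mu c\le\frac14\qquad\text{and}\qquad\frac\mu{1+c}\le\sigma .
\end{equation}
If $\alpha<1/5$, then $c=5$ and $\mu\le1$, and Eq.~\eqref{eq:exponents} holds because $1/6<\sigma$. If $\alpha>5/6$, then $c=6/5$ and $\mu\le1/5$, and it holds again. Otherwise $c=1/\alpha$ and $\mu=1-\alpha$. In this case $\mu/c=\alpha(1-\alpha)\le1/4$. Also $\mu/(1+c)=\alpha(1-\alpha)/(1+\alpha)\le\sigma$, because
\[
\sigma(1+\alpha)-\alpha(1-\alpha)=\big(\alpha-(\sqrt2-1)\big)^2 .
\]

We turn dense pieces into full solutions by the standard iteration, as in \cite{FKP,CDK}.

\subsection{Proof of Theorem \ref{thm:dks}}

Take $K=k$ and $\rho=C\lambda N^{1/4}$. Then Eq.~\eqref{eq:rho} holds by Eq.~\eqref{eq:exponents}. Let $m^*$ be the optimal number of edges. We may assume $m^*\ge1$ and $k\ge2$.

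Call SeedDkS repeatedly, and after each call delete the edges spanned by the returned set $A_i$. Stop once $\sum_i|A_i|\ge k$ or no edge is left. There are at most $k$ calls, and $\sum_i|A_i|<3k$.

We claim that at least $m^*/(2\rho)$ edges are deleted. This is clear if at least $m^*/2$ edges are deleted. Otherwise the process stops with $\sum_i|A_i|\ge k$, and at every call the optimal set still has density at least $m^*/k$. By Theorem \ref{thm:golden}, the $i$-th call then deletes at least $|A_i|m^*/(2k\rho)$ edges. Summing over $i$ proves the claim.

All deleted edges lie inside $\bigcup_iA_i$. If this set has at most $k$ vertices, pad it to size $k$. Otherwise, in the original graph, remove from it a vertex of minimum degree until $k$ vertices remain. A removal from a set of $s$ vertices keeps at least a $1-2/s$ fraction of its edges. So altogether we keep at least a fraction
\[
\frac{k(k-1)}{3k(3k-1)}\ge\frac1{15}.
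\]
The approximation ratio is at most $30\rho=30C\,N^{1/4+1/t}$. \qed

\subsection{Proof of Corollary \ref{cor:r}}

With $t=\lceil\log_2N\rceil$ we have $\lambda\le2$. The ratio is then at most $C'N^{1/4}$ for $C'=60C$, and the time is $2^{O(L\log^2N)}n^{O(1)}$.

If $r<2C'$, exhaustive search meets the claimed time bound. Otherwise take $L=\lceil n(C'/r)^4\rceil$. Since $r\le n^{1/4}$, we have $L\le2n(C'/r)^4\le n/8$. Also $N\le(r/C')^4$. Thus the ratio is at most $r$, and $L\log^2N=O(n\log^2r/r^4)$. \qed

\subsection{Proof of Theorem \ref{thm:smes}}

We may assume $1\le m\le|E|$. The algorithm tries every value of $k$ and keeps the smallest feasible set found, with $V$ as a default. Put $K=\lceil N^\sigma k\rceil$. If $K>n$ for the correct $k$, then $V$ is already a $2N^\sigma$-approximation. Otherwise take $\rho=2C\lambda N^\sigma$. Since $N^\sigma\le b\le2N^\sigma$, Eq.~\eqref{eq:rho} holds by Eq.~\eqref{eq:exponents}.

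Call SeedDkS repeatedly, deleting the edges spanned by each returned set, until at least $m$ edges have been deleted. Output the union of the returned sets. Every call deletes an edge, so there are at most $m$ calls.

Consider the correct $k$, and a call made when $m'\ge1$ edges are still missing. The optimal set still spans at least $m'$ edges, so its density is at least $2m'/k$. By Theorem \ref{thm:golden}, the returned set $A$ spans at least $|A|m'/(k\rho)$ remaining edges. The number of missing edges therefore drops to at most $m'\exp(-|A|/(k\rho))$. It follows that the sets returned before the last call have total size at most $k\rho\ln m$. The last set has size at most $2K$, so the output has size $O(k\rho\log n)$. \qed

\section{Proof of Theorem \ref{thm:lowdeg}}\label{sec:lowdeg}

We have $\sqrt n\le k\le2\sqrt{nL}\le n/2$. Hence $\varrho=1/R\le1/2$, $R\le\sqrt n$, and $R=\Theta(\sqrt{n/L})$. The edge probabilities under $\cP$ are at least $p-q/R\ge0$. They are at most $p+q$, which is at most $1/2$ for large $n$. So the model is well defined.

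\subsection{The gap between the optima}

Under $\cQ$, the number of edges in a fixed set of $k$ vertices is binomial with mean at most $k\ell/2$. It reaches $4k\ell$ with probability at most $(\eu/8)^{4k\ell}\le\eu^{-4k\ell}$. There are at most $(\eu R)^k=\eu^{k\ell}$ such sets, so a union bound proves the claim for $\cQ$.

Under $\cP$, we have $|S|\ge k/2$ with probability tending to 1. Condition on such an $S$ and fix $\lceil k/2\rceil$ of its vertices. For large $n$ they form at least $k^2/9$ pairs. Each pair is an edge independently with probability at least $q(1-\varrho)^2\ge q/4$. Since $k^2q\to\infty$, with probability tending to 1 these vertices span at least
\[
\frac{k^2q}{40}=\frac{k\sqrt{\eta\ell R}}{40\eu}\ge4k\ell r
\]
edges. This proves (i).

\subsection{Bounding the advantage of a polynomial}

We use the standard orthogonal expansion \cite{HS,KWB}. Let $G_{uv}$ be the edge indicators. For a set $F$ of pairs, put
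\[
\chi_F=\prod_{uv\in F}\frac{G_{uv}-p}{\sqrt{p(1-p)}} .
\]
The functions $\chi_F$ with $|F|\le L$ form an orthonormal basis, under $\cQ$, of the polynomials of degree at most $L$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
|\E_\cP f-\E_\cQ f|^2\le\Var_\cQ f\cdot\sum_{1\le|F|\le L}(\E_\cP\chi_F)^2 .
\end{equation}

View $F$ as a graph with $m$ edges and $v$ non-isolated vertices. Conditioning on $S$ gives
\[
\E_\cP\chi_F=\Big(\frac q{\sqrt{p(1-p)}}\Big)^m\prod_u\E\big[y_u^{\deg_F(u)}\big].
\]
Since $\E y_u=0$, this vanishes unless all $v$ vertices have degree at least 2. In that case $3\le v\le m$. For $j\ge2$ we have $|\E y_u^j|\le\E y_u^2\le\varrho$, so
\[
(\E_\cP\chi_F)^2\le(2q^2/p)^m\varrho^{2v}.
\]
The number of such graphs $F$ with given $v$ and $m$ is at most
\[
\binom nv\binom{\binom v2}m\le\Big(\frac{\eu n}v\Big)^v\Big(\frac{\eu v^2}{2m}\Big)^m\le\Big(\frac{\eu n}v\Big)^v\Big(\frac{\eu v}2\Big)^m .
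\]
Let $\Lambda=n\varrho^2=k^2/n\ge L$. Our parameters satisfy $q^2/p=\eta/(\eu^2\Lambda)$. So the total contribution of these graphs is at most
\[
\Big(\frac{\eu\Lambda}v\Big)^v\Big(\frac{\eta v}{\eu\Lambda}\Big)^m=\eta^m\Big(\frac v{\eu\Lambda}\Big)^{m-v}\le\eta^m,
\]
because $v\le m\le L\le\Lambda$. The sum in Eq.~\eqref{eq:cs} is therefore at most
\[
\sum_{m\ge3}(m-2)\eta^m=\frac{\eta^3}{(1-\eta)^2}\le4\eta^3 .
\]
This proves (ii). \qed

\section{Discussion}

Seeds of size $L$ give D$k$S the ratio that polynomial time gives on a graph with $n/L$ vertices. In the proof, the seed size enters through the term $(k/L)^{c-1}$ of Eq.~\eqref{eq:rho}. The worst case is $c=2$ and $k=\sqrt{nL}$, which is also the value of $k$ in the lower bound.

The upper bounds are unconditional and hold for every graph. The lower bound is unconditional only as a statement about polynomials, and it does not rule out faster algorithms of another kind. We have not proved a matching lower bound for Smallest $m$-Edge Subgraph. We also do not improve the polynomial-time exponent of either problem, and our constants are too large to suggest a practical method.

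Corollary \ref{cor:r} places a limit on future hardness proofs. Suppose a polynomial-time reduction maps 3SAT formulas with $m$ clauses to D$k$S instances with $n$ vertices and a gap larger than $r$, where $2\le r\le n^{1/4}$. If $n=o(mr^4/\log^2r)$, then 3SAT can be solved in time $2^{o(m)}$. It would be interesting to find a reduction whose size comes close to this limit.

\end{document}
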